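\documentclass[11pt,a4paper]{article}

\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}^{\alpha}}
\newcommand{\Sab}{\mathcal{S}^{\alpha,\beta}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{A short proof of minimax rates for time-changes\\ in noisy L\'evy models}
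\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Time-changed L\'evy processes observed under noise are a common model for
asset prices. Bull (2014) showed that the rate of the time change can be
estimated at the minimax speed whatever the activity of the jumps, and that
his estimate recovers the normalised volatility of a general It\=o
semimartingale. We give a short, self-contained proof of these results, for
the same estimate and the same models. One exponential martingale describes
the pre-averaged increments, and one telescoping sum gives the bias and
variance of the local estimates.
\end{abstract}

\section{Introduction}

Financial prices move quickly at some times and slowly at others, and a model
fitted to them must measure this changing activity. At high frequencies there
are two obstacles: prices are recorded with error, and they may have so many
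small jumps that the jumps are hard to tell from diffusion. \citet{bull2014}
proved that in a time-changed L\'evy model, the second obstacle does not
affect the rate of convergence. Our aim is to prove his theorem more simply.

We first recall the models. The efficient log-price is an \emph{It\=o
semimartingale} on $[0,1]$,
\begin{equation}\label{eq:sm}
X_t=X_0+\int_0^t b_s\,ds+\int_0^t\sqrt{c_s}\,dB_s
+\int_0^t\!\int_\R x\,\bigl(\mu(dx,ds)-1_{\abs x<1}\,\nu_s(dx)\,ds\bigr),
\end{equation}
where $b_t$ is the drift, $c_t>0$ the volatility, $B_t$ a Brownian motion, and
$\mu$ the jump measure, with compensator $\nu_t(dx)\,dt$. The data are
\begin{equation}\label{eq:ms}
Y_j=X_{j/n}+\eps_j,\qquad j=0,\dots,n-1,
\end{equation}
where the $\eps_j$ are conditionally centred \emph{microstructure noises}. We
wish to estimate the normalised volatility
\begin{equation}\label{eq:r}
r_t=\frac{c_t}{\int_0^1c_s\,ds}.
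\end{equation}
In the \emph{time-changed L\'evy model} \citep{carr2004}, $X_t$ is a L\'evy
process with triplet $(b,c,\nu)$, run at speed $r_t$, so that
\begin{equation}\label{eq:tc}
b_t=br_t,\qquad c_t=cr_t,\qquad \nu_t=\nu r_t.
\end{equation}

Without jumps, the noise can be handled by pre-averaging \citep{jacod2009}.
Estimating $c_t$ is then as hard as estimating a function in white noise of
size $n^{-1/4}$ \citep{munk2010,reiss2011}. Jumps of infinite variation slow
the estimation of volatility even without noise \citep{jacodreiss2014}, unless
they have additional structure. Empirical characteristic functions are a
natural way to use such structure \citep{todorov2012,jacodtodorov2014}.

\citet{bull2014} combined pre-averaging with local characteristic functions.
He observed that under \eqref{eq:tc} the bias due to jumps is proportional to
$r_t$, and so disappears on normalising. Related estimates for noisy data were
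later studied by \citet{jacodtodorov2018} and \citet{liuliu2022}, who assume
stable-like jumps. \citet{liu2026} uses a similar cancellation for other
functionals, without noise. These papers concern different estimates and
models, and we know of no proof of Bull's theorem other than the original.

That proof passes through seven lemmas. They include a backward induction over
the observations, a fourth-moment bound from the Burkholder--Davis--Gundy
inequality, and term-by-term expansions of the third and fourth moments of the
empirical characteristic function. We avoid all of these, in three steps.

First, we divide the complex exponential of a pre-averaged increment by its
exact, random compensator. The quotient has conditional mean one, so we need
only compare the compensator with its value when the characteristics are
frozen. The same identity shows that the price can be ignored when estimating
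the noise variance. No moments of $X_t$ are needed.

Second, we expand the logarithm of the empirical characteristic function one
summand at a time. For an average of $n_1$ terms, the third-order remainders
add up to $O(n_1^{-2})$, which is already the accuracy required. One formula
then gives both the bias and the variance.

Third, we replace the logarithm by a smooth bounded function, which agrees
with it on an event of overwhelming probability. The smoothing step is then an
ordinary martingale variance bound, with no conditioning on that event.

The tools are classical. Division by the compensator is the martingale method
of \citet{jkm1982}; see also \citet{js2003}. The telescoping sum is that of
\citet{lindeberg1922}. The estimate and the results are Bull's, and we keep
several routine parts of his argument: the bounds on the characteristic
exponent, the martingale for a single increment, the use of Azuma's
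inequality, the bias--variance split and the localisation. Our contribution is
the shorter route between them.

Section~\ref{sec:est} defines the estimates, and Section~\ref{sec:mod} the
models. Section~\ref{sec:con} states the results, and
Section~\ref{sec:proofs} proves them.

\section{Local characteristic-function estimates}
\label{sec:est}

This section recalls the three stages of the construction in
\citet{bull2014}. Fix a frequency $u\ne0$ and constants $h_1,h_2>0$, and
choose integers
\[
n_1\sim h_1^{-1}n^{1/8},\qquad n_2\sim h_2^{-1}n^{3/8},\qquad n_0=n_1n_2.
\]

The first stage is pre-averaging. For $0\le k<n_0$, the $k$-th \emph{bin} is
$I_k=[k/n_0,(k+1)/n_0)$, and $J_k=\{j\in\Z:j/n\in I_k\}$. With
$\Phi(t)=2\sin(2\pi t)$ and $\Phi_n(t)=\sqrt{n_0}\,\Phi(n_0t)$, put
\[
\wh X_k=\sum_{j,j+1\in J_k}\Phi_n(j/n)(Y_{j+1}-Y_j),\qquad
\wh\sigma_k^2=\frac{n_0}{2n}\sum_{j,j+1\in J_k}(Y_{j+1}-Y_j)^2.
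\]

The second stage groups the bins into $n_2$ \emph{blocks}. Block $l$ starts at
time $t_l=l/n_2$, and has bins indexed by $K_l=\{ln_1,\dots,(l+1)n_1-1\}$.
With $\kappa=4\pi^2n_0^2/n$, which is bounded in $n$, put
\[
\wh\varphi_l(u)=\frac1{n_1}\sum_{k\in K_l}\cos(u\wh X_k),\qquad
\wh\psi_l(u)=\frac1{n_1}\sum_{k\in K_l}\exp(-\kappa u^2\wh\sigma_k^2).
\]
The bias-corrected preliminary estimate is
\[
\wh c_l(u)=-\frac1{u^2}\left(\log\abs*{\frac{\wh\varphi_l(u)}{\wh\psi_l(u)}}
+\frac1{2n_1}\left(\frac{1+\wh\varphi_l(2u)}{2\wh\varphi_l(u)^2}-1\right)\right).
\]
Its target is the \emph{adjusted volatility}
\[
c_t(u)=c_t+\int_\R f_n\,d\nu_t,\qquad
f_n(x)=\frac1{n_0u^2}\int_0^1\bigl(1-\cos(\sqrt{n_0}\,\Phi(w)ux)\bigr)\,dw.
\]

The third stage is smoothing. Fix an order $N\in\N$, a bandwidth $h>0$, and a
bounded kernel $K\ge0$, supported on $[-1,1]$ and bounded away from zero near
the origin. Fit a polynomial of degree $N-1$ to the points
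$(t_l,\wh c_l(u))$ by least squares, with weights $K((t-t_l)/h)$. Its value at
$t$ is a linear combination of the $\wh c_l(u)$, with deterministic
coefficients $W_l(t)$. The final estimates are
\[
\wt c_t(u)=\sum_{l=0}^{n_2-1}W_l(t)\wh c_l(u),\qquad
\wt r_t(u)=\frac{\wt c_t(u)}{n_2^{-1}\sum_{l=0}^{n_2-1}\wh c_l(u)}.
\]
Any estimate may be given an arbitrary value where its formula is undefined.

We need only the following facts about the coefficients
\citep[Proposition~1.12, Lemmas~1.3 and~1.5]{tsybakov2009}. If $h\to0$ and
$n_2h\to\infty$, then for large $n$, uniformly in $t\in[0,1]$,
\begin{equation}\label{eq:w}
\abs{W_l(t)}=O\Bigl(\frac1{n_2h}\Bigr)1(\abs{t-t_l}\le h),\qquad
\sum_lW_l(t)P(t_l)=P(t),
\end{equation}
for every polynomial $P$ of degree less than $N$. In particular,
$\sum_l\abs{W_l(t)}=O(1)$.

\section{Semimartingale and L\'evy models}
\label{sec:mod}

We next give the assumptions, which are also those of \citet{bull2014}. Let
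$\F_t$ be a filtration, not necessarily right-continuous, and let
$\F_t^+=\bigcap_{s>t}\F_s$. The price and its characteristics are adapted to
$\F_t$, and \eqref{eq:sm} holds in both filtrations. The noise $\eps_j$ is
$\F_{j/n}^+$-measurable, with $\E[\eps_j\mid\F_{j/n}]=0$. Smoothness in time
is measured in conditional mean square.

\begin{definition}\label{def:i}
Let $\alpha\ge\frac12$ and $D>0$. Write $\alpha_0=1\wedge\alpha$, and let $m$
be the largest integer strictly below $\alpha$. An adapted complex process
$Z_t$ belongs to $\I(D)$ if $\abs{Z_t}\le D$, its paths are $m$ times
differentiable, and for $0\le t\le s\le1$,
\begin{align*}
\E[\abs{Z_s-Z_t}^2\mid\F_t^+]&\le D^2(s-t)^{2\alpha_0},\\
\E[\abs{Z_s^{(m)}-Z_t^{(m)}}^2\mid\F_t^+]&\le D^2(s-t)^{2(\alpha-m)}.
\end{align*}
For an $\F_t$-stopping time $S$, we write $Z_t\in\I(D,S)$ if
$Z_{t\wedge S}\in\I(D)$.
\end{definition}

\begin{definition}\label{def:s}
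Let also $\beta\in[0,2]$, $\gamma\in[0,1]$ and $0<C\le D$. A law $\P$ belongs
to $\Sab_\gamma(C,D)$ if there are an event $\Omega_0\in\F_0$ and a stopping
time $S\in[0,1]$, with $\P(\Omega_0\cap\{S=1\})\ge1-\gamma$, such that the
following hold on $\Omega_0$.
\begin{enumerate}
\item $\E[\eps_j^2\mid\F_{j/n}]=\sigma^2_{j/n}$ for a process
$\sigma_t^2\in\I(D,S)$, and $\E[\eps_j^4\mid\F_{j/n}]\le D^2$ when $j/n\le S$.
\item $c_t\in\I(D,S)$, and for $t\le S$,
\[
\abs{b_t}\le D,\qquad c_t\ge C,\qquad\int_\R(1\wedge\abs x^\beta)\,\nu_t(dx)\le D.
\]
\item If $\beta>1$, then $\int f\,d\nu_t\in\I(D,S)$ for every measurable
$f:\R\to\C$ with $\abs{f(x)}\le1\wedge x^2$.
\end{enumerate}
We write $\Sab(C,D)$ for the case $\gamma=0$. We write $\P\in\Sab$ if for
every $\gamma>0$, $\P\in\Sab_\gamma(C,D)$ for some $C$ and $D$.
\end{definition}

\begin{definition}
The class $\T$ consists of the laws satisfying \eqref{eq:tc} for some L\'evy
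triplet $(b,c,\nu)$ with $c>0$, where $r_t$ is given by \eqref{eq:r}.
\end{definition}

The choice $\beta=2$ allows arbitrary jump activity. The choice
$\alpha=\frac12$ covers the usual financial models, whose characteristics are
themselves It\=o semimartingales.

\section{Convergence results}
\label{sec:con}

We can now state the results. They involve the processes
\begin{gather*}
\psi_t(u)=\exp(-\kappa u^2\sigma_t^2),\qquad
\varphi_t(u)=\exp(-u^2c_t(u))\,\psi_t(u),\\
\rho_t^2(u)=\tfrac12(1+\varphi_t(2u))-\varphi_t(u)^2,\qquad
\tau_t^2(u)=\frac{\rho_t^2(u)}{n_1\varphi_t(u)^2},
\end{gather*}
and the following exponents, numbered as in \citet{bull2014}:
\[
\alpha_1=\frac14\wedge\frac{3\alpha}8,\qquad
\alpha_3=\frac{\alpha}{2(2\alpha+1)},\qquad
\alpha_4=\alpha_3\wedge\frac{2-\beta}4.
\]
Since $\alpha\ge\frac12$, we have $\alpha_3\le\alpha_1$ and
$\frac3{16}\le\alpha_1\le\frac14$. All statements are for large $n$. The first
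describes the preliminary estimates.

\begin{theorem}\label{thm:est}
Let $\alpha\ge\frac12$, $\beta\in[0,2]$, $0<C\le D$ and $\P\in\Sab(C,D)$. Then
$\wh c_l(u)$ is $\F_{t_{l+1}}$-measurable, and there are events
$E_l\in\F_{t_{l+1}}$ and a constant $A>0$ such that
$\P(E_l^c\mid\F_{t_l})\le\exp(-An^{1/8})$ and
\begin{align*}
\E[(\wh c_l(u)-c_{t_l}(u))1(E_l)\mid\F_{t_l}]&=O(n^{-\alpha_1}),\\
\E[(\wh c_l(u)-c_{t_l}(u))^21(E_l)\mid\F_{t_l}]
&=u^{-4}\tau_{t_l}^2(u)+O(n^{-\alpha_1}),
\end{align*}
uniformly in $l$ and $\P$.
\end{theorem}

The last remainder is slightly smaller than Bull's, which is
$O(n^{-\alpha_2})$ with $\alpha_2=\alpha_1/2+1/16<\alpha_1$. The main theorem
and its corollary give the rates of the smoothed estimates. Here
$\norm\cdot_2$ is the norm of $L^2[0,1]$.

\begin{theorem}\label{thm:reg}
In the setting of Theorem~\ref{thm:est}, suppose $\alpha\le N$ and
$h\sim n^{-1/(4\alpha+2)}$. There are an event $E$ and a constant $A>0$ such
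that $\P(E^c\mid\F_0)\le\exp(-An^{1/8})$ and
\begin{align*}
\E[\abs{\wt c_t(u)-c_t(u)}^21(E)\mid\F_0]^{1/2}&=O(n^{-\alpha_3}),\\
\E[\norm{\wt c(u)-c(u)}_2^21(E)\mid\F_0]^{1/2}&=O(n^{-\alpha_3}),
\end{align*}
uniformly in $t\in[0,1]$ and $\P\in\Sab(C,D)$.
\end{theorem}

\begin{corollary}\label{cor:reg}
Take the parameters as in Theorem~\ref{thm:reg}, and let $\P\in\Sab$.
\begin{enumerate}
\item The errors
\[
\abs{\wt c_t(u)-c_t},\quad\abs{\wt r_t(u)-r_t},\quad
\norm{\wt c(u)-c}_2,\quad\norm{\wt r(u)-r}_2
\]
are $O_p(n^{-\alpha_4})$.
\item If also $\P\in\T$, the two errors of $\wt r(u)$ are $O_p(n^{-\alpha_3})$.
\end{enumerate}
These bounds are uniform in $t\in[0,1]$, and over $\P\in\Sab(C,D)$.
\end{corollary}

Finally, the rate $n^{-\alpha_3}$ cannot be improved. Bull deduces this from
the work of \citet{munk2010}. It plays no part in the upper bounds, but we
include a direct proof for completeness.

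\begin{theorem}\label{thm:lb}
Let $\alpha\ge\frac12$, $\beta\in[0,2]$ and $0<C<D$. No estimate of $c_t$ or of
$r_t$ has error $o_p(n^{-\alpha_3})$ uniformly over $\P\in\Sab(C,D)\cap\T$,
either in $L^2$, or pointwise uniformly in $t$.
\end{theorem}

Our statements correct three small points in the arXiv version of
\citet{bull2014}. The factor $u^{-4}$ in Theorem~\ref{thm:est}, which comes
from the factor $u^{-2}$ in $\wh c_l(u)$, is omitted there. The upper limit in
\eqref{eq:r} is printed there as $t$, although $1$ is used in the proofs.
Lastly, we have made explicit that $u\ne0$, and that $K$ meets the conditions
of \citet{tsybakov2009}. Bull's proof also relies on \eqref{eq:w}, and ours
applies to any deterministic weights which satisfy it.

\section{Proofs}
\label{sec:proofs}

We treat the preliminary estimates in Section~\ref{sec:pre} and the rates in
Section~\ref{sec:rates}. The analysis of a single bin is in
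Section~\ref{sec:tech}.

Unless we say otherwise, $\P\in\Sab(C,D)$. We write
$\E_t=\E[\,\cdot\mid\F_t]$. Both $a\lesssim b$ and $a=O(b)$ mean that $\abs a$
is almost surely at most $b$ times a constant depending only on the fixed
parameters. We put $\delta=n^{-\alpha_1}$, so that
\[
n_1^{-2}\lesssim n^{-1/4}\le\delta\lesssim n_1^{-1},\qquad
n_2^{-\alpha_0}\lesssim\delta.
\]

We will use one elementary bound throughout. As $\int_0^1\Phi^2=2$, we have
$0\le f_n(x)\le x^2\wedge a_n$, where $a_n=2/(n_0u^2)\le1$. Hence
$f_n(x)\le a_n^{1-\beta/2}(1\wedge\abs x^\beta)$, and
\begin{equation}\label{eq:adj}
C\le c_t(u)\le2D,\qquad c_t(u)-c_t=O(n^{-(2-\beta)/4}).
\end{equation}
In particular, $\varphi_t(u)$ and $\psi_t(u)$ lie in $[2\zeta,1]$, for a
constant $\zeta>0$.

\subsection{Proofs on preliminary estimates}
\label{sec:pre}

The quantities $\wh X_k$ and $\wh\sigma_k^2$ are $\F_{(k+1)/n_0}$-measurable.
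All we need to know about their law is in the following lemma, proved in
Section~\ref{sec:tech}.

\begin{lemma}\label{lem:bin}
Let $0\le k<n_0$, $0\le t\le k/n_0$, and
$\eta=n^{-1/4}+((k+1)/n_0-t)^{\alpha_0}$. Then
\begin{enumerate}
\item $\E_t\abs[\big]{\E_{k/n_0}\cos(v\wh X_k)-\varphi_t(v)}\lesssim\eta$ for
$v\in\{u,2u\}$;
\item $\E_t\abs[\big]{\exp(-\kappa u^2\wh\sigma_k^2)-\psi_t(u)}\lesssim\eta$.
\end{enumerate}
\end{lemma}

We will use two values of $t$. If $t=k/n_0$, then $\eta\lesssim n^{-1/4}$; and
if $t=t_l$ with $k\in K_l$, then $\eta\lesssim\delta$.

For the rest of this subsection, fix $l$ and let $t=t_l$. Abbreviate
$\varphi_t(u)$, $\psi_t(u)$, $\rho_t^2(u)$, $\tau_t^2(u)$, $\wh\varphi_l(u)$
and $\wh\psi_l(u)$ to $\varphi$, $\psi$, $\rho^2$, $\tau^2$, $\wh\varphi$ and
$\wh\psi$, and set
\[
V=(\varphi,\varphi_t(2u)),\qquad\wh V=(\wh\varphi,\wh\varphi_l(2u)).
\]

\begin{lemma}\label{lem:tel}
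Let $G:\R^2\to\R$ and $F:\R\to\R$ be smooth functions, which may depend on an
$\F_t$-measurable parameter. Suppose they and their derivatives up to order
four are $O(1)$. Then
\begin{enumerate}
\item $\E_tG(\wh V)=G(V)+O(n_1^{-1})$;
\item $\E_tF(\wh\varphi)=F(\varphi)+\dfrac{\rho^2}{2n_1}F''(\varphi)+O(\delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k\in K_l$, define the bounded vectors
\[
\xi_k=(\xi_{k,1},\xi_{k,2})=(\cos(u\wh X_k),\cos(2u\wh X_k))-V.
\]
The double-angle formula gives
$\xi_{k,1}^2-\rho^2=\frac12\xi_{k,2}-2\varphi\xi_{k,1}$. So by
Lemma~\ref{lem:bin}(i),
\begin{equation}\label{eq:mom}
\E_t\abs{\E_{k/n_0}\xi_k}\lesssim\delta,\qquad
\E_t\abs{\E_{k/n_0}\xi_{k,1}^2-\rho^2}\lesssim\delta.
\end{equation}
The partial sums
\[
V_k=V+\frac1{n_1}\sum_{i\in K_l,\,i<k}\xi_i,\qquad ln_1\le k\le(l+1)n_1,
\]
are $\F_{k/n_0}$-measurable, and pass from $V$ to $\wh V$ in $n_1$ steps. By
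Taylor's theorem and \eqref{eq:mom},
\[
\E_t[G(V_{k+1})-G(V_k)]
=n_1^{-1}\E_t[\nabla G(V_k)\cdot\E_{k/n_0}\xi_k]+O(n_1^{-2})=O(n_1^{-2}).
\]
Summing, $\E_tG(V_k)=G(V)+O(n_1^{-1})$ for every $k$, which includes (i).

Let $x_k$ be the first coordinate of $V_k$. Taking one more term in the
expansion, and using both parts of \eqref{eq:mom},
\[
\E_t[F(x_{k+1})-F(x_k)]
=\frac{\rho^2}{2n_1^2}\E_tF''(x_k)+O\Bigl(\frac\delta{n_1}+\frac1{n_1^3}\Bigr).
\]
The first step used only two derivatives of $G$, so it applies to $F''$, giving
$\E_tF''(x_k)=F''(\varphi)+O(n_1^{-1})$. We now sum over the $n_1$ steps, and
obtain (ii) because $n_1^{-2}\lesssim\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:est}]
Let $E_l=\{\wh\varphi\ge\zeta,\ \wh\psi\ge\zeta\}$; the measurability claims
are clear. By Lemma~\ref{lem:bin} at time $k/n_0$, each summand of
$\wh\varphi$ or $\wh\psi$ has conditional mean, given $\F_{k/n_0}$, at least
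$2\zeta-O(n^{-1/4})\ge3\zeta/2$. The summands lie in $[-1,1]$, so Azuma's
inequality gives
\[
\P(E_l^c\mid\F_t)\le2\exp(-n_1\zeta^2/32)\le\exp(-An^{1/8}).
\]

Choose smooth, compactly supported functions $F_0$ and $G_0$ such that
\[
F_0(x)=\log x,\qquad G_0(x,y)=\frac{1+y}{2x^2}-1,
\]
on neighbourhoods of $[\zeta,1]$ and $[\zeta,1]\times[-1,1]$ respectively. The
variable
\[
\check c_l=-u^{-2}\bigl(F_0(\wh\varphi)-F_0(\wh\psi)+G_0(\wh V)/(2n_1)\bigr)
\]
is $O(1)$, and equals $\wh c_l(u)$ on $E_l$. As $\P(E_l^c\mid\F_t)\lesssim\delta$,
it is enough to show that
\begin{equation}\label{eq:check}
\E_t[\check c_l-c_t(u)]=O(\delta),\qquad
\E_t[(\check c_l-c_t(u))^2]=u^{-4}\tau^2+O(\delta).
\end{equation}

We have $-u^2(\check c_l-c_t(u))=T_1+T_2-T_3$, for the bounded terms
\[
T_1=F_0(\wh\varphi)-F_0(\varphi),\qquad T_2=\frac{G_0(\wh V)}{2n_1},\qquad
T_3=F_0(\wh\psi)-F_0(\psi).
\]
Lemma~\ref{lem:bin}(ii) gives $\E_t\abs{T_3}\lesssim\delta$, so $T_3$ changes
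each moment by only $O(\delta)$. Lemma~\ref{lem:tel}(ii), applied to $F_0$ and
to $(F_0-F_0(\varphi))^2$, gives
\[
\E_tT_1=-\tfrac12\tau^2+O(\delta),\qquad\E_tT_1^2=\tau^2+O(\delta).
\]
Since $G_0(V)=n_1\tau^2$, Lemma~\ref{lem:tel}(i), applied to $G_0$ and to
$(F_0(x)-F_0(\varphi))G_0(x,y)$, gives
\[
\E_tT_2=\tfrac12\tau^2+O(n_1^{-2}),\qquad\E_t[T_1T_2]=O(n_1^{-2}).
\]
Finally $T_2^2=O(n_1^{-2})$, and adding these terms proves \eqref{eq:check}.
\end{proof}

\subsection{Proofs of convergence rates}
\label{sec:rates}

We now smooth the bounded variables $\check c_l$. In this subsection,
$\norm\xi_*=\E_0[\xi^2]^{1/2}$.

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
Let $E=\bigcap_lE_l$. A union bound gives the required probability, with a
smaller $A$, and on $E$ we have $\wh c_l(u)=\check c_l$ for all $l$.

We first note that $c_t(u)=Z_t+O(\delta)$ for a process $Z_t\in\I(2D)$. If
$\beta>1$, take $Z_t=c_t(u)$, using Definition~\ref{def:s}(iii) and
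$0\le f_n(x)\le1\wedge x^2$. If $\beta\le1$, take $Z_t=c_t$, using
\eqref{eq:adj}.

By \eqref{eq:check}, $\check c_l-Z_{t_l}$ is the sum of an $O(\delta)$ term and
the martingale difference $\check c_l-\E_{t_l}\check c_l$, whose conditional
variance is $O(n_1^{-1})$. So for deterministic weights with
$\sum_l\abs{w_l}\lesssim1$,
\begin{equation}\label{eq:lin}
\norm[\Big]{\sum_lw_l(\check c_l-Z_{t_l})}_*
\lesssim\delta+\bigl(n_1^{-1}\max_l\abs{w_l}\bigr)^{1/2}.
\end{equation}
For $w_l=W_l(t)$, the right side is
$O(\delta+(n_0h)^{-1/2})=O(n^{-\alpha_3})$, by \eqref{eq:w}.

Next let $P_t$ be the Taylor polynomial of $Z$ at $t$, of degree $m<N$. Then
$\norm{Z_s-P_t(s)}_*\lesssim\abs{s-t}^\alpha$. For $m=0$ this is
Definition~\ref{def:i}, and for $m\ge1$ it follows by applying Minkowski's
inequality to
\[
Z_s-P_t(s)=\int_t^s\frac{(s-w)^{m-1}}{(m-1)!}\,(Z_w^{(m)}-Z_t^{(m)})\,dw.
\]
Hence by \eqref{eq:w},
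\[
\norm[\Big]{\sum_lW_l(t)Z_{t_l}-Z_t}_*
=\norm[\Big]{\sum_lW_l(t)(Z_{t_l}-P_t(t_l))}_*
\lesssim h^\alpha\lesssim n^{-\alpha_3}.
\]
Together these prove the pointwise bound. Integrating its square over $t$
proves the $L^2$ bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:reg}]
Suppose first that $\P\in\Sab(C,D)$. Taking $w_l=1/n_2$ in \eqref{eq:lin}, and
using $\norm{Z_s-Z_{t_l}}_*\lesssim n_2^{-\alpha_0}$ on block $l$, we get
\[
\norm[\Big]{\frac1{n_2}\sum_l\check c_l-\int_0^1c_s(u)\,ds}_*\lesssim\delta.
\]
Set $r_t(u)=c_t(u)/\int_0^1c_s(u)\,ds$, where both terms lie in $[C,2D]$. By
the last display and Theorem~\ref{thm:reg}, $\wt c(u)-c(u)$ and
$\wt r(u)-r(u)$ are $O_p(n^{-\alpha_3})$, pointwise and in $L^2$, uniformly in
$t$ and $\P$.

By \eqref{eq:adj}, $c_t(u)-c_t$ and $r_t(u)-r_t$ are $O(n^{-(2-\beta)/4})$,
which gives (i). If $\P\in\T$, then $\nu_t=c_t\nu/c$, so
$c_t(u)=(1+c^{-1}\int f_n\,d\nu)c_t$. The factor does not depend on $t$, so
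$r_t(u)=r_t$, which gives (ii).

For $\P\in\Sab$ we localise. Fix $\gamma>0$, and take $C$, $D$, $\Omega_0$ and
$S$ from Definition~\ref{def:s}. Extend the space to carry a process $L$ which,
given the original $\sigma$-field, is a L\'evy process with triplet
$(b_S,c_S,\nu_S)$, together with independent fair signs $\chi_j$. Put
\[
X_t'=X_{t\wedge S}+L_{(t-S)^+},\qquad
\eps_j'=\eps_j1(j/n\le S)+\sigma_S\chi_j1(j/n>S),
\]
and add to $\F_t$ the variables $X_s'$, $s\le t$, and $\eps_j'$, $j/n<t$. Their
law given the original $\sigma$-field is $\F_t$-measurable, so conditional
expectations of the original variables do not change.

The new model has characteristics and noise variance
$(b,c,\nu,\sigma^2)_{t\wedge S}$. Conditionally on $\Omega_0$, it therefore
lies in $\Sab(C,D)$, and it retains the relation $\nu_t=c_t\nu/c$ if
$\P\in\T$. The bounds above thus apply to it. Its estimates and targets agree
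with the original ones on $\Omega_0\cap\{S=1\}$, which has probability at
least $1-\gamma$. As $\gamma$ is arbitrary, the result follows.
\end{proof}

For the lower bound we use the hypercube method of \citet{assouad1983}, with a
Gaussian calculation of the kind found in \citet{munk2010}.

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Take no drift or jumps, independent $N(0,\sigma^2)$ noises with $\sigma^2=D/2$,
and an independent $X_0\sim N(0,C+\sigma^2)$. Let
$M=\lceil n^{1/(4\alpha+2)}\rceil$, and let $g\ne0$ be smooth and supported in
$(0,1)$, with $\int g=0$. For $\omega\in\{0,1\}^M$, put
\[
c_t^\omega=\frac{C+D}2+aM^{-\alpha}\sum_{i=0}^{M-1}\omega_ig(Mt-i).
\]
For a small constant $a>0$, these models lie in $\Sab(C,D)\cap\T$. They have
$r_t=2c_t/(C+D)$, so it is enough to consider estimates $c_t^*$ of $c_t$.

The vector $(Y_0,Y_1-Y_0,\dots,Y_{n-1}-Y_{n-2})$ is centred Gaussian. Its
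covariance $\Sigma_\omega$ is $\sigma^2Q$ plus a diagonal matrix with entries
at least $C/n$, where $Q$ is tridiagonal with entries $-1,2,-1$. Thus
$\Sigma_\omega\succeq\Sigma=\sigma^2Q+(C/n)I$. The eigenvalues of $Q$ are
$4\sin^2(\pi i/(2n+2))$, $1\le i\le n$, and its unit eigenvectors have entries
$O(n^{-1/2})$. Hence
\[
(\Sigma^{-2})_{jj}\lesssim n^{-1}\sum_{i\ge1}(1/n+i^2/n^2)^{-2}\lesssim n^{3/2}.
\]
If $\omega$ and $\omega'$ differ only in coordinate $i$, then
$\Delta=\Sigma_{\omega'}-\Sigma_\omega$ is diagonal, with $O(n/M)$ non-zero
entries of size $O(aM^{-\alpha}/n)$. The two Kullback--Leibler divergences
between these laws sum to
\[
\tfrac12\tr(\Sigma_\omega^{-1}\Delta\Sigma_{\omega'}^{-1}\Delta)
\le\tr(\Sigma^{-1}\Delta\Sigma^{-1}\Delta)\le\tr(\Delta^2\Sigma^{-2})
\lesssim a^2M^{-2\alpha-1}n^{1/2}\le a^2.
\]
For small $a$, Pinsker's inequality bounds their total variation distance by
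$\frac12$.

Now use the metric $d(x,y)=1\wedge M^\alpha\abs{x-y}$. For
$t\in[i/M,(i+1)/M)$, pairing each $\omega$ with $\omega'$ and using the
triangle inequality gives
\[
2^{-M}\sum_\omega\E^\omega d(c_t^*,c_t^\omega)\ge\tfrac14(1\wedge a\abs{g(Mt-i)}).
\]
The supremum and the integral over $t$ of the right side are positive
constants. As $M^{-\alpha}\sim n^{-\alpha_3}$, the supremum rules out the
pointwise rate. The integral rules out the $L^2$ rate, because
$\int_0^1d(c_t^*,c_t^\omega)\,dt\le1\wedge M^\alpha\norm{c^*-c^\omega}_2$.
\end{proof}

\subsection{Technical proofs}
\label{sec:tech}

It remains to prove Lemma~\ref{lem:bin}. We will work with the spot
characteristic exponent
\[
\theta_t(v)=ib_tv-\tfrac12c_tv^2
+\int_\R(e^{ivx}-1-ivx1_{\abs x<1})\,\nu_t(dx).
\]

\begin{lemma}\label{lem:theta}
We have $\theta_t(v)=O(1+v^2)$. If also $t\le s$, $v=O(n^{1/4})$ and
$v-w=O(n^{-1/4})$, then
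\[
\E_t\abs{\theta_s(v)-\theta_t(w)}\lesssim n^{1/4}+n^{1/2}(s-t)^{\alpha_0}.
\]
\end{lemma}

\begin{proof}
The integrand in $\theta_t(v)$ has modulus at most $2(1+v^2)(1\wedge x^2)$,
which gives the first claim. The jumps with $\abs x\ge1$ contribute $O(1)$ to
$\theta_t(v)$, and the remaining terms have derivative $O(1+\abs v)$ in $v$.
So $\theta_t(v)-\theta_t(w)=O(1)$, and we may take $w=v$.

The drift term is $O(\abs v)$, and the volatility term is $v^2/2$ times a
process in $\I(D)$. If $\beta>1$, the jump term is $2(1+v^2)$ times a process
in $\I(D)$. If $\beta\le1$, it is $O(1+\abs v)$, as its integrand has modulus
at most $2(1+\abs v)(1\wedge\abs x)$. The second claim follows.
\end{proof}

By It\=o's formula, $\exp(iwX_t-\int_0^t\theta_s(w)\,ds)$ is an
$\F_t^+$-local martingale for each $w\in\R$
\citep[see also][Corollary~II.2.48]{js2003}. It is bounded, and so is a
martingale. Writing $\Delta X_j=X_{(j+1)/n}-X_{j/n}$, we thus have
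\begin{equation}\label{eq:mart}
\E\Bigl[\exp\Bigl(iw\Delta X_j-\int_{j/n}^{(j+1)/n}\theta_s(w)\,ds\Bigr)
\Bigm|\F_{j/n}^+\Bigr]=1.
\end{equation}

Such identities determine characteristic functions approximately. Suppose that
$\E_s e^{i\xi-\Lambda}=1$, where $\xi$ is real, $\Lambda$ and $\Lambda_0$ are
$O(1)$, and $\Lambda_0$ is $\F_s$-measurable. Then
\begin{equation}\label{eq:comp}
\abs{\E_se^{i\xi}-e^{\Lambda_0}}
=\abs{\E_s[e^{i\xi}(1-e^{\Lambda_0-\Lambda})]}
\lesssim\E_s\abs{\Lambda-\Lambda_0}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:bin}(i)]
Let $p_j=\Phi_n(j/n)$ if $j,j+1\in J_k$, and $p_j=0$ otherwise. With
$q_j=p_{j-1}-p_j$, summation by parts gives
\[
\wh X_k=\sum_{j\in J_k}(q_j\eps_j+p_j\Delta X_j).
\]
The set $J_k$ has $O(n^{1/2})$ elements, $\Phi_n$ vanishes at both ends of
$I_k$, and its $r$-th derivative is $O(n^{1/4+r/2})$. So for $s\in I_k$,
\begin{equation}\label{eq:pq}
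p_{\lfloor ns\rfloor}=\Phi_n(s)+O(n^{-1/4}),\qquad q_j=O(n^{-1/4}).
\end{equation}
For each $j\in J_k$ except the first and last,
$q_j^2=n^{-1}\int_{(j-1)/n}^{j/n}(\Phi_n')^2+O(n^{-1})$. The two ends of the
bin contribute $O(n^{-1/2})$, so
\begin{equation}\label{eq:q}
\sum_{j\in J_k}q_j^2=\frac1n\int_{I_k}(\Phi_n')^2+O(n^{-1/2})=2\kappa+O(n^{-1/2}).
\end{equation}

The noises have bounded conditional third moments, so by Taylor's theorem we
may define
\[
\lambda_j=\log\E_{j/n}e^{ivq_j\eps_j}
=-\tfrac12v^2q_j^2\sigma_{j/n}^2+O(n^{-3/4}).
\]
The exact compensator of $\wh X_k$, and its frozen version, are
\begin{align*}
\Lambda&=\int_{I_k}\theta_s(vp_{\lfloor ns\rfloor})\,ds+\sum_{j\in J_k}\lambda_j,\\
\Lambda_0&=\int_{I_k}\theta_t(v\Phi_n(s))\,ds-\kappa v^2\sigma_t^2.
\end{align*}
Both are $O(1)$, by Lemma~\ref{lem:theta} and \eqref{eq:pq}. The imaginary
part of $\theta_t$ is odd, and $\Phi_n$ is antisymmetric about the midpoint of
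$I_k$. The integral in $\Lambda_0$ is therefore real, and equal to
$-v^2c_t(v)$. Thus $e^{\Lambda_0}=\varphi_t(v)$.

Now $\exp(iv\wh X_k-\Lambda)$ is a product of two bounded factors for each
$j\in J_k$. The first, $\exp(ivq_j\eps_j-\lambda_j)$, is
$\F_{j/n}^+$-measurable, with mean one given $\F_{j/n}$. The second is the
exponential in \eqref{eq:mart} with $w=vp_j$; it is $\F_{(j+1)/n}$-measurable,
with mean one given $\F_{j/n}^+$. By the tower property,
$\E_{k/n_0}\exp(iv\wh X_k-\Lambda)=1$. Taking real parts in \eqref{eq:comp},
we conclude that
\[
\E_t\abs[\big]{\E_{k/n_0}\cos(v\wh X_k)-\varphi_t(v)}
\lesssim\E_t\abs{\Lambda-\Lambda_0}.
\]
The two integrals differ in conditional mean by
$O(n^{1/2}\eta/n_0)=O(\eta)$, by Lemma~\ref{lem:theta} and \eqref{eq:pq}. By
\eqref{eq:q}, the noise terms differ in conditional mean by
\[
O\Bigl(n^{-1/4}+\sum_{j\in J_k}q_j^2\,\E_t\abs{\sigma_{j/n}^2-\sigma_t^2}\Bigr)
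=O(\eta).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:bin}(ii)]
Sums here are over $j$ with $j,j+1\in J_k$, and have $n/n_0+O(1)$ terms. We
first remove the price. For $\abs w\le1$, \eqref{eq:mart} and \eqref{eq:comp}
with $\Lambda_0=0$ give $\E_t[1-\cos(w\Delta X_j)]\lesssim n^{-1}$. Since
\[
1\wedge x^2\lesssim1-\frac{\sin x}x=\int_0^1(1-\cos(wx))\,dw,
\]
it follows that $\E_t[1\wedge(\Delta X_j)^2]\lesssim n^{-1}$.

Let $\bar\sigma^2=\frac{n_0}{2n}\sum(\eps_{j+1}-\eps_j)^2$. The triangle
inequality for the Euclidean norm gives
$(\wh\sigma_k-\bar\sigma)^2\le\sum(\Delta X_j)^2$. As
$x\mapsto\exp(-\kappa u^2x^2)$ is bounded and Lipschitz,
\[
\E_t\abs[\big]{e^{-\kappa u^2\wh\sigma_k^2}-e^{-\kappa u^2\bar\sigma^2}}^2
\lesssim\sum\E_t[1\wedge(\Delta X_j)^2]\lesssim n^{-1/2}.
\]

It now suffices to show that $\E_t\abs{\bar\sigma^2-\sigma_t^2}\lesssim\eta$.
We write
\begin{multline*}
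\bar\sigma^2=\frac{n_0}{2n}\sum(\sigma_{j/n}^2+\sigma_{(j+1)/n}^2)\\
+\frac{n_0}{2n}\sum\bigl((\eps_j^2-\sigma_{j/n}^2)
+(\eps_{j+1}^2-\sigma_{(j+1)/n}^2)-2\eps_j\eps_{j+1}\bigr).
\end{multline*}
The first term is within $O(\eta)$ of $\sigma_t^2$ in conditional mean, because
$\sigma_t^2\in\I(D)$. The second splits into three sums of martingale
differences with bounded variances, so its conditional $L^2$ norm is
$O((n_0/n)^{1/2})=O(n^{-1/4})$.
\end{proof}

\section*{Notations}

\begin{center}
\begin{tabular}{lll}
$n_0,\ n_2,\ n_1$ & numbers of bins, blocks, and bins per block & Section~\ref{sec:est}\\
$I_k,\ J_k;\ t_l,\ K_l$ & a bin and its indices; a block's start and bins & Section~\ref{sec:est}\\
$\wh c_l(u);\ \wt c_t(u),\ \wt r_t(u)$ & preliminary and smoothed estimates & Section~\ref{sec:est}\\
$c_t(u)$ & adjusted volatility & Section~\ref{sec:est}\\
$\I,\ \Sab,\ \T$ & smoothness and model classes & Section~\ref{sec:mod}\\
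$\varphi_t,\ \psi_t;\ \rho_t^2,\ \tau_t^2$ & approximate means and variances & Section~\ref{sec:con}\\
$\delta,\ \zeta$ & $n^{-\alpha_1}$, and the truncation level & Section~\ref{sec:proofs}\\
$\check c_l$ & bounded version of $\wh c_l(u)$ & Section~\ref{sec:pre}\\
$\theta_t$ & spot characteristic exponent & Section~\ref{sec:tech}
\end{tabular}
\end{center}

{\footnotesize
\begin{thebibliography}{99}

\bibitem[Assouad(1983)]{assouad1983}
P.~Assouad. Deux remarques sur l'estimation.
\emph{C. R. Acad. Sci. Paris S\'er. I}, 296:1021--1024, 1983.

\bibitem[Bull(2014)]{bull2014}
A.~D. Bull. Estimating time-changes in noisy L\'evy models.
\emph{Ann. Statist.}, 42(5):2026--2057, 2014. arXiv:1312.5911.

\bibitem[Carr and Wu(2004)]{carr2004}
P.~Carr and L.~Wu. Time-changed L\'evy processes and option pricing.
\emph{J. Financ. Econ.}, 71:113--141, 2004.

\bibitem[Jacod et~al.(1982)]{jkm1982}
J.~Jacod, A.~K{\l}opotowski and J.~M\'emin. Th\'eor\`eme de la limite centrale
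et convergence fonctionnelle vers un processus \`a accroissements
ind\'ependants: la m\'ethode des martingales.
\emph{Ann. Inst. H. Poincar\'e B}, 18(1):1--45, 1982.

\bibitem[Jacod et~al.(2009)]{jacod2009}
J.~Jacod, Y.~Li, P.~A. Mykland, M.~Podolskij and M.~Vetter. Microstructure
noise in the continuous case: the pre-averaging approach.
\emph{Stochastic Process. Appl.}, 119:2249--2276, 2009.

\bibitem[Jacod and Rei{\ss}(2014)]{jacodreiss2014}
J.~Jacod and M.~Rei{\ss}. A remark on the rates of convergence for integrated
volatility estimation in the presence of jumps.
\emph{Ann. Statist.}, 42:1131--1144, 2014.

\bibitem[Jacod and Shiryaev(2003)]{js2003}
J.~Jacod and A.~N. Shiryaev. \emph{Limit Theorems for Stochastic Processes}.
Springer, second edition, 2003.

\bibitem[Jacod and Todorov(2014)]{jacodtodorov2014}
J.~Jacod and V.~Todorov. Efficient estimation of integrated volatility in
presence of infinite variation jumps.
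\emph{Ann. Statist.}, 42:1029--1069, 2014.

\bibitem[Jacod and Todorov(2018)]{jacodtodorov2018}
J.~Jacod and V.~Todorov. Limit theorems for integrated local empirical
characteristic exponents from noisy high-frequency data with application to
volatility and jump activity estimation.
\emph{Ann. Appl. Probab.}, 28(1):511--576, 2018.

\bibitem[Lindeberg(1922)]{lindeberg1922}
J.~W. Lindeberg. Eine neue Herleitung des Exponentialgesetzes in der
Wahrscheinlichkeitsrechnung. \emph{Math. Z.}, 15:211--225, 1922.

\bibitem[Liu and Liu(2022)]{liuliu2022}
Q.~Liu and Z.~Liu. Estimating spot volatility under infinite variation jumps
with dependent market microstructure noise. arXiv:2205.15738, 2022.

\bibitem[Liu(2026)]{liu2026}
Y.~Liu. Volatility of volatility and leverage under infinite-variation jumps:
a square-root law. arXiv:2612.00542, 2026.

\bibitem[Munk and Schmidt-Hieber(2010)]{munk2010}
A.~Munk and J.~Schmidt-Hieber. Lower bounds for volatility estimation in
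microstructure noise models. arXiv:1002.3045, 2010.

\bibitem[Rei{\ss}(2011)]{reiss2011}
M.~Rei{\ss}. Asymptotic equivalence for inference on the volatility from noisy
observations. \emph{Ann. Statist.}, 39:772--802, 2011.

\bibitem[Todorov and Tauchen(2012)]{todorov2012}
V.~Todorov and G.~Tauchen. The realized Laplace transform of volatility.
\emph{Econometrica}, 80:1105--1127, 2012.

\bibitem[Tsybakov(2009)]{tsybakov2009}
A.~B. Tsybakov. \emph{Introduction to Nonparametric Estimation}.
Springer, 2009.

\end{thebibliography}}

\end{document}
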